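\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\epsilon}
\newcommand{\defi}{\operatorname{def}}
\newcommand{\Rematch}{\ensuremath{\operatorname{Rematch}}}

\title{A Simpler Deterministic Algorithm for\\ Fully Dynamic Maximal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fully dynamic maximal matching problem asks for a matching that stays maximal while edges are inserted into and deleted from an $n$-vertex graph. Chuzhoy, Khanna, and Song (STOC 2026) gave a deterministic algorithm with $n^{1/2+o(1)}$ amortized update time. It rests on a recursively refined structure, the multi-level subgraph system, and on an almost-linear time deterministic algorithm for Vizing's theorem.

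We give a short, self-contained proof of their theorem that uses neither tool, and that yields the slightly better bound $\tO(\sqrt n)$. We split the vertices into a sparse remainder and $O(\log n)$ layers, each of which has many nearly perfect matchings \emph{inside itself}. The layers are computed independently by a single static algorithm, whose main step keeps each vertex of a fractional matching with probability equal to its load. Given the layers, one four-step procedure restores maximality.
\end{abstract}

\section{Introduction}

We consider an $n$-vertex graph $G$ that changes by online edge insertions and deletions, and the task of keeping a maximal matching of $G$ after every change. Searching the neighborhoods of the two affected vertices solves the problem in $O(n)$ time per update.

Much better bounds hold against an \emph{oblivious} adversary, who commits to the updates in advance. Baswana, Gupta, and Sen~\cite{BGS18} achieved $O(\log n)$ expected amortized update time, and Solomon~\cite{Sol16} reduced it to $O(1)$. These algorithms rely on the adversary not knowing which edges are matched, so they say nothing about an \emph{adaptive} adversary or about deterministic algorithms. In that setting, Neiman and Solomon~\cite{NS16} obtained $O(\sqrt m)$ update time for $m$-edge graphs, which is still linear in $n$ when the graph is dense. The first sublinear bounds are due to Bernstein, Bhattacharya, Kiss, and Saranurak~\cite{BBKS25}: $\tO(n^{8/9})$ deterministically, and $\tO(n^{3/4})$ with randomization.

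Chuzhoy, Khanna, and Song~\cite{CKS26} then gave a deterministic algorithm with $n^{1/2+o(1)}$ amortized update time. To our knowledge, theirs is the only previous proof of this bound. It maintains a \emph{multi-level subgraph system}, in which each level is obtained by modifying the previous one, and it repeatedly calls the deterministic $(\Delta+1)$-edge coloring algorithm of~\cite{ABB+26}. That algorithm is the source of the $n^{o(1)}$ factor; as noted in~\cite{CKS26}, a randomized substitute gives $\tO(\sqrt n)$.

\subsection{Our Results and Techniques}

We prove the following theorem, which implies the main result (Theorem 1.1) of~\cite{CKS26}.

\begin{theorem}\label{thm:main}
Let $G$ be an initially empty $n$-vertex graph. A maximal matching of $G$ can be maintained deterministically so that, for every $r$, the first $r$ online edge insertions and deletions take total time $\tO(r\sqrt n)$.
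\end{theorem}

The proof uses no outside results beyond Euler tours and balanced search trees. We make no attempt to optimize the constants or the logarithmic factors, which are large.

\paragraph{Layers.}
For $d\ge\sqrt n$, we show how to find, in time $\tO(m+nd)$, a vertex set $S$ with two properties. First, $G[S]$ contains $d$ matchings that overlap little and miss only $\tO(n/d)$ vertices of $S$ on average. Second, $G-S$ can be oriented with out-degrees at most $d$. After $d\sqrt n$ deletions, one of the matchings still misses only $\tO(\sqrt n)$ vertices of $S$. We remove such a \emph{layer} for each of $d=n/2,n/4,\ldots,\sqrt n$ in turn. The layer with parameter $d$ is computed in a graph with $O(nd)$ edges, so we can afford to recompute it from scratch every $d\sqrt n$ updates.

\paragraph{Maintaining a maximal matching.}
Every $\sqrt n$ updates, we overwrite the matching inside each layer with the best surviving matching of that layer. Hence only $\tO(\sqrt n)$ layer vertices are ever not matched within their own layer. This bound has two uses. There are few free layer vertices, so we can scan them all. Also, a free layer vertex with many neighbors below its layer quickly finds one that is free or is matched below the layer. It takes that neighbor, and the problem moves down.

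\paragraph{Constructing a layer.}
We build $S$ from nearly regular \emph{bipartite} pieces, which Euler tours split into matchings. To find a piece, take a fractional matching $x$ with vertex loads $\ell_v$. Keep each vertex $v$ with probability $\ell_v$, and give edge $(u,v)$ the weight $x_{uv}/(\ell_u\ell_v)$. Every kept vertex now has expected load exactly $1$. The variance is small when the old loads were already close to $1$, so $O(\log\log n)$ repetitions give the accuracy that we need. Only second moments are involved, so the step is easy to derandomize.

\paragraph{Comparison with earlier work.}
Several ingredients of Section~\ref{sec:main} come from~\cite{CKS26}: the halving degree parameters and their rebuilding schedule, the stock of matchings from which the least damaged is chosen, the scan of the few free vertices, and the chain of rematchings through the levels. Covering a nearly regular part of the graph by a matching already appears in~\cite{BBKS25}. Taking a mate from another vertex, and finding free neighbors through a low out-degree orientation, appear in~\cite{NS16}.

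The difference is that our stored matchings never leave their layer. In~\cite{CKS26} they may use vertices outside the saturated set. This ties the levels together and leads to the auxiliary vertex classes, the refinement of one level into the next with deferred deletions and rollback, and the repair by alternating paths. We need none of these, and we need no separate algorithms for sparse graphs or short update sequences.

Making a graph nearly regular by randomly deleting low-degree vertices, and then trimming the degrees that are too large, is an idea of Chakraborti, Janzer, Methuku, and Montgomery~\cite{CJMM24a,CJMM24b}. They prove existence results through many small random steps. Lemma~\ref{lem:round} is a fractional version that takes one large step and runs deterministically in linear time.

\section{Preliminaries}

Graphs are simple unless stated otherwise, and logarithms are to base $2$. The notation $\tO(\cdot)$ hides factors polylogarithmic in $n$. We use a RAM with $O(\log n)$-bit words, and store lists as balanced search trees. By adding isolated vertices, we assume that $n$ is a power of $4$ and exceeds a large absolute constant. Throughout, we let
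\[
s=\sqrt n,\qquad L=\log n,\qquad \lambda=2^{10}L^6 .
\]
Given a matching, a vertex is \emph{free} if it is unmatched, and an edge is \emph{uncovered} if both its endpoints are free. A matching is maximal exactly when no edge is uncovered.

\subsection{Fractional Matchings}

A \emph{fractional matching} $x$ assigns weights $x_e\ge0$ to the edges so that the \emph{load} $\ell_v=\sum_u x_{uv}$ of every vertex $v$ is at most $1$. All our weights are integer multiples of $1/n^2$. The \emph{support} of $x$ is the graph formed by the edges of positive weight, and $V(x)$ is the set of vertices of positive load. The \emph{mass} and the \emph{deficiency} of $x$ are
\[
\mu(x)=\sum_v\ell_v,\qquad \defi(x)=|V(x)|-\mu(x)=\sum_{v\in V(x)}(1-\ell_v).
\]

\subsection{Bipartite Edge Coloring}

The next lemma is the classical Euler splitting technique~\cite{Gab76,Alo03}. We include its proof.

\begin{lemma}\label{lem:euler}
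Let $y$ be a fractional matching whose support is bipartite and has at most $n$ vertices and $m$ edges. Let $d\le n$ be a power of $2$. In time $\tO(m+nd)$ we can compute matchings $M_1,\ldots,M_d$ in the support of $y$, such that $\sum_j2|M_j|\ge d\mu(y)$ and every edge $e$ lies in at most $\lceil dy_e\rceil$ of them.
\end{lemma}

\begin{proof}
Consider a bipartite multigraph with $c_e$ copies of each edge $e$ and maximum degree at most $2D$, for an integer $D$. We \emph{split} it into two halves as follows. Give $\lfloor c_e/2\rfloor$ copies of $e$ to each half. Orient the leftover edges so that the in-degree and out-degree of each vertex differ by at most $1$; to do so, join a dummy vertex to all vertices of odd leftover degree and follow Euler tours. Give the left-to-right edges to one half and the right-to-left edges to the other. Each half has maximum degree at most $D$ and at most $\lceil c_e/2\rceil$ copies of $e$. The time is linear in the number of distinct edges.

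Start with $c_e=n^2y_e$, so that all degrees are at most $n^2$. Split $\log(n^2/d)$ times, always keeping the half with more edges. The result has maximum degree at most $d$, at least $d\mu(y)/2$ edges, and at most $\lceil dy_e\rceil$ copies of each $e$. Now split recursively to depth $\log d$, keeping both halves. This partitions its edges into $d$ matchings, in time $O(nd)$ per level of the recursion.
\end{proof}

\section{Main Algorithm: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first define layers and state the theorem that constructs them. Its proof is deferred to Section~\ref{sec:layer}.

\begin{definition}[Layer]
A \emph{$d$-layer} of a graph $G$ consists of a set $S\subseteq V(G)$, matchings $M_1,\ldots,M_d$ in $G[S]$, and an orientation of $G-S$, with the following properties:
\begin{enumerate}[label=\textup{P\arabic*.},ref=P\arabic*,nosep]
\item\label{P1} every edge lies in at most $\lambda$ of the matchings;
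\item\label{P2} $\sum_{j=1}^d\left(|S|-2|M_j|\right)\le\lambda n$; and
\item\label{P3} every out-degree in the orientation is at most $d$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:layer}
Given a graph with at most $n$ vertices and $m$ edges, and a power of two $d$ with $s\le d\le n$, a $d$-layer of the graph can be computed deterministically in time $\tO(m+nd)$.
\end{theorem}

\subsection{Data Structures and Invariants}

\paragraph{Levels.}
Let $k=L/2$, and let $d_i=n/2^i$ for $1\le i\le k$, so that $d_k=s$. We keep vertex sets
\[
V(G)=V_0\supseteq V_1\supseteq\cdots\supseteq V_k=U,
\]
and write $S_i=V_{i-1}\setminus V_i$ and $S=S_1\cup\cdots\cup S_k$. To \emph{rebuild level $i$}, we apply Theorem~\ref{thm:layer} to the current graph $G[V_{i-1}]$ with $d=d_i$. We let $S_i$ be the resulting vertex set, and we store the $d_i$ matchings together with their sizes. An edge that is later deleted from $G$ is removed from the stored matchings that contain it.

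Level $i$ is rebuilt after every $d_is$ updates, and levels that are due together are rebuilt in increasing order. Thus a rebuild of level $i$ is followed at once by rebuilds of all later levels, and rebuilds occur exactly when the number of updates is a positive multiple of $d_ks=n$. Initially all sets $S_i$ and all stored matchings are empty, which gives valid layers of the empty graph.

Besides the adjacency lists of $G$, we maintain the list $\Gamma_i(v)=N_G(v)\cap V_i$ for every level $i$ and every $v\in V_{i-1}$. These lists are recomputed when level $i$ is rebuilt. They include the adjacency lists of $G[V_i]$, which is the input to level $i+1$.

\begin{observation}\label{obs:levels}
Rebuilding level $i$ takes time $\tO(nd_i)$. At all times, some stored matching of level $i$ misses at most $3\lambda s$ vertices of $S_i$.
\end{observation}

\begin{proof}
By~\ref{P3}, the graph $G[V_i]$ has at most $nd_i$ edges when level $i$ is rebuilt. It gains at most $d_is\le nd_i$ edges before the next rebuild. So $G[V_{i-1}]$ always has at most $2nd_{i-1}=4nd_i$ edges for $i>1$, and this bound is trivial for $i=1$. The first statement follows from Theorem~\ref{thm:layer}.

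By~\ref{P1}, a deletion increases the sum in~\ref{P2} by at most $2\lambda$. The average term of that sum therefore stays below $(\lambda n+2\lambda d_is)/d_i\le3\lambda s$.
\end{proof}

\paragraph{Orienting $G[U]$.}
When level $k$ is rebuilt, we adopt its orientation of $G[U]$. An edge inserted into $G[U]$ afterwards is directed out of the endpoint whose current out-degree is smaller, with ties broken arbitrarily.

\begin{observation}\label{obs:orient}
Every out-degree in $G[U]$ is at most $3s$.
\end{observation}

\begin{proof}
At the last rebuild all out-degrees were at most $s$, and at most $n=s^2$ edges have been inserted since. Suppose that $v$ has more than $3s$ outgoing edges, and consider the $s+1$ newest of them. When each was inserted, $v$ already had out-degree at least $2s$, and hence so did the head of the edge. Each of these $s+1$ distinct heads was thus the tail of at least $s$ inserted edges. This requires more than $s^2$ insertions.
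\end{proof}

\paragraph{The matching.}
Let $M$ denote the matching that we maintain. We keep the list $F$ of free vertices of $S$ and, for each $u\in U$, the list $I(u)$ of its free in-neighbors in $G[U]$. When a vertex becomes free or matched, updating these lists takes time $\tO(1)$ if it lies in $S$, and time $\tO(s)$ if it lies in $U$, by Observation~\ref{obs:orient}.

A vertex of $S_i$ is \emph{displaced} if $M$ does not match it to another vertex of $S_i$. In particular, all vertices of $F$ are displaced. The running time analysis rests on the following invariant, which we prove in Claim~\ref{claim:inv}. The algorithm itself does not refer to $q$.
\begin{enumerate}[label=I\arabic*.,ref=I\arabic*]
\item\label{I1} Throughout every call to the procedure below, and after every update, the number of displaced vertices is at most $q=(2k+1)(3\lambda k+2)s=\tO(s)$.
\end{enumerate}

\subsection{The Update Procedure}

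\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\centerline{\textsc{Procedure} $\Rematch(v)$}
\begin{enumerate}[itemsep=2pt]
\item If $v$ is matched, return.
\item Scan $F$. If it contains a neighbor of $v$, match $v$ to that neighbor and return.
\item If $v\in U$: if $I(v)$ is nonempty or some out-neighbor of $v$ is free, match $v$ to such a vertex. Return.
\item If $v\in S_i$: scan $\Gamma_i(v)$ up to the first vertex $u$ that is free or has its mate in $V_i$.
\begin{itemize}[nosep]
\item If there is no such vertex, return.
\item If $u$ is free, add $(u,v)$ to $M$.
\item If $u$ has a mate $u'$, replace $(u,u')$ with $(u,v)$ in $M$, and call $\Rematch(u')$. We call this a \emph{steal}.
\end{itemize}
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:rematch}
A call to $\Rematch(v)$, including its recursive calls, has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
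\item Every edge that is uncovered after the call was uncovered before it, and is not incident to $v$.
\item At most $2k$ vertices become displaced, and none do if $v\in U$.
\item If Invariant~\ref{I1} holds, the call takes time $\tO(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A steal by a vertex of $S_i$ frees a vertex of $V_i$, which lies in $U$ or in $S_j$ for some $j>i$. Vertices of $U$ never steal. So there are at most $k$ steals.

We prove (a) by induction on the number of steals. Without a steal, no vertex becomes free. If $v$ remains free, then it has no free neighbor in $S$ by Step 2, and none in $U$ by Step 3 or Step 4, since $U\subseteq V_i$. If $v$ steals, then just before the recursive call $v$ is matched and every newly uncovered edge is incident to $u'$. The induction hypothesis for $\Rematch(u')$ now gives (a).

Matching two free vertices displaces no vertex, and a steal can displace only $u$ and $u'$. This gives (b).

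For (c), Step 2 scans at most $q$ vertices and Step 3 scans at most $3s$. A vertex skipped in Step 4 lies in $V_i$ and has its mate in $S_1\cup\cdots\cup S_i$, so this mate is displaced. Hence at most $q$ vertices are skipped. Each of the at most $k+1$ nested calls changes the status of $O(1)$ vertices, at cost $\tO(s)$ each.
\end{proof}

\subsection{Processing an Edge Insertion or Deletion}

When an edge $(u,v)$ is inserted or deleted, we update the lists, the orientation, and the stored matchings. Since an edge can keep pointers to its at most $\lambda$ stored copies, this takes time $\tO(1)$. If the edge was deleted and lay in $M$, we remove it from $M$. We then call $\Rematch(u)$ and $\Rematch(v)$.

If $M$ was maximal before the update, then every uncovered edge is incident to $u$ or $v$ before these calls. By Lemma~\ref{lem:rematch}(a), $M$ is maximal after them.

\subsection{Initialization Algorithm for a Phase}

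We divide the updates into \emph{phases} of $s$ updates each. The first phase needs no initialization. Once update number $t$ has been processed, where $t$ is a multiple of $s$, we start the next phase as follows.
\begin{enumerate}
\item If $t$ is a multiple of $n$, rebuild the levels that are due, set $M=\emptyset$ and $W=U$, and recompute $F$ and the lists $I(u)$. Otherwise, let $W$ be the set of vertices of $U$ that are matched to vertices of $S$, and remove from $M$ every edge with an endpoint in $S$.
\item For every level $i$, add to $M$ the largest stored matching of level $i$.
\item Call $\Rematch(v)$ for every vertex $v$ that lies in $F\cup W$ at the end of Step 2.
\end{enumerate}

After Step 2, every uncovered edge has an endpoint in $F\cup W$. This is clear if $W=U$. Otherwise, consider an uncovered edge with both endpoints in $U$. One of them was matched at the end of the previous phase and lost its mate in Step 1, so it lies in $W$. By Lemma~\ref{lem:rematch}(a), $M$ is maximal after Step 3. We conclude that $M$ is maximal after every update.

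\begin{claim}\label{claim:inv}
Invariant~\ref{I1} holds.
\end{claim}

\begin{proof}
In the first phase $S=\emptyset$. In any other phase, at most $3\lambda ks$ vertices are displaced after Step 2, by Observation~\ref{obs:levels}. In particular, $|F|\le3\lambda ks$ at that time. By Lemma~\ref{lem:rematch}(b), Step 3 displaces at most $2k\cdot3\lambda ks$ further vertices. Each of the $s$ updates of the phase displaces at most $2$ vertices directly, and at most $4k$ through its two calls. The total is at most $(2k+1)(3\lambda ks+2s)=q$.
\end{proof}

\subsection{Bounding the Running Time}

By Lemma~\ref{lem:rematch}(c), an update takes time $\tO(s)$. Apart from rebuilds, initializing a phase takes time $\tO(n+(q+|W|)s)$. If $t$ is not a multiple of $n$, then the mates of the vertices of $W$ were displaced, so $|W|\le q$ and this time is $\tO(n)$. Otherwise it is $\tO(ns)$. With Observation~\ref{obs:levels}, the first $r$ updates take total time
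\[
\tO\left(rs+\Big\lfloor\frac rs\Big\rfloor n+\Big\lfloor\frac rn\Big\rfloor ns+\sum_{i=1}^k\Big\lfloor\frac r{d_is}\Big\rfloor nd_i\right)=\tO(r\sqrt n).
\]
No preprocessing is needed: all lists start out empty, so the record of a vertex can be created when it is first accessed. This proves Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:layer}.

\section{Constructing a Layer: Proof of Theorem~\ref{thm:layer}}\label{sec:layer}

We assemble the layer from the pieces given by the following lemma.

\begin{lemma}\label{lem:piece}
Let $s\le d\le n$, and let $C$ be a graph with at most $n$ vertices, $m>0$ edges, and minimum degree at least $d$. In time $\tO(m)$ we can deterministically compute a fractional matching $y$ in $C$ with bipartite support, such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item every weight is at most $\lambda/d$;
\item $\defi(y)\le\lambda|V(y)|/d$; and
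\item at least $m/(64L^3)$ edges of $C$ have an endpoint in $V(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Let $G$ be the input graph, and start with $S=\emptyset$. In a copy of $G-S$, repeatedly remove a vertex of degree less than $d$, directing its remaining edges away from it. If no vertex is left, we have an orientation satisfying~\ref{P3}, and we stop. Otherwise, what is left is the \emph{$d$-core} $C$ of $G-S$, which has minimum degree at least $d$ and contains every other subgraph of $G-S$ with this property. Apply Lemma~\ref{lem:piece} to $C$, add $V(y)$ to $S$, and repeat.

The next $d$-core is contained in $C-V(y)$. By (iii), the number of edges in the core shrinks by a factor of $1-1/(64L^3)$ each time. So there are $O(L^4)$ iterations, each taking time $\tO(m+n)$.

The pieces are vertex-disjoint. Their sum is therefore a fractional matching $y^*$ with bipartite support and $V(y^*)=S$, whose weights are at most $\lambda/d$ and whose deficiency is at most $\lambda n/d$. Apply Lemma~\ref{lem:euler} to $y^*$. The resulting matchings satisfy~\ref{P1}, and they satisfy~\ref{P2} because
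\[
\sum_j\left(|S|-2|M_j|\right)\le d\left(|S|-\mu(y^*)\right)=d\cdot\defi(y^*)\le\lambda n.\qedhere
\]
\end{proof}

It remains to prove Lemma~\ref{lem:piece}. Call a fractional matching $x$ with loads $\ell_v$ \emph{$w$-spread} if $x_{uv}\le w\ell_u\ell_v$ for every edge $(u,v)$. Step 1 finds a spread fractional matching, Step 2 shows how to push its loads towards $1$, and Step 3 iterates Step 2.

\subsection{Step 1: An Initial Fractional Matching}

We group the edges by degree in the standard way. Here $\deg(v)$ denotes the degree in $C$. Greedily find a cut that contains at least $m/2$ edges. Classify each cut edge $(u,v)$ by the power of two $\Delta$ with $\Delta/2<\max\{\deg(u),\deg(v)\}\le\Delta$. There are at most $L$ classes. Let $H$ be the bipartite graph formed by the largest class, and let $\Delta$ be its parameter, so $|E(H)|\ge m/(2L)$. Call a vertex $v$ \emph{heavy} if $\deg(v)>\Delta/2$. Every edge of $H$ has a heavy endpoint.

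While $H$ has a vertex $v$ with $\deg_H(v)<\deg(v)/(8L)$, delete $v$ from $H$. This removes at most $\sum_v\deg(v)/(8L)=m/(4L)$ edges, so at least $m/(4L)$ edges remain. Let $x^0$ give weight $1/\Delta$ to each of them. All degrees in $H$ are at most $\Delta$, so $x^0$ is a fractional matching, and
\begin{equation}\label{eq:mass}
\mu(x^0)\ge\frac m{2L\Delta}.
\end{equation}
If $(u,v)\in E(H)$ and $u$ is heavy, then $\ell_u\ge1/(16L)$ and $\ell_v\ge d/(8L\Delta)$. Hence $x^0$ is $w_0$-spread, where $w_0=128L^2/d$. This step takes time $\tO(m)$.

\subsection{Step 2: One Round of Sampling}

For a nonzero fractional matching $x$ with loads $\ell_v$, and for $0<w\le1$, let
\[
\rho(x,w)=\max\left\{1,\ \frac{\sum_v\ell_v(1-\ell_v)}{w\,\mu(x)}\right\}.
\]
Note that $1\le\rho(x,w)\le1/w$. One round replaces this quantity by at most its square root.

\begin{lemma}\label{lem:round}
Let $x$ be a nonzero $w$-spread fractional matching, where $1/n\le w\le1/64$, and let $\rho=\rho(x,w)$. In time linear in the size of the support of $x$, we can deterministically compute a fractional matching $y$, whose support is contained in that of $x$, such that:
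\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item every weight is at most $w$, and every positive load is at least $1/4$;
\item $\mu(y)\ge\mu(x)/4$; and
\item $\defi(y)\le4w\sqrt\rho\cdot\mu(y)$.
\end{enumerate}
Consequently, $y$ is $16w$-spread and $\rho(y,16w)\le\sqrt\rho$.
\end{lemma}

\begin{proof}
We work in the support of $x$. Let $\ell_v$ be the loads of $x$, let $\mu=\mu(x)$, and let $\eps=2w\sqrt\rho$. Then $\eps\le2\sqrt w\le1/4$. For every edge $(u,v)$, let $a_{uv}$ be $x_{uv}/(\ell_u\ell_v)$, rounded down to a multiple of $1/n^2$. Then $a_{uv}\le w$. Since $\sum_u\ell_u\cdot x_{uv}/(\ell_u\ell_v)=1$, every $v\in V(x)$ satisfies
\begin{equation}\label{eq:mean}
1-\frac1n\le\sum_u\ell_ua_{uv}\le1.
\end{equation}

\emph{Sampling.}
For a set $K\subseteq V(x)$, let $X_v=\sum_{u\in K}a_{uv}$, and let
\[
\Phi(K)=\sum_{v\in K}\left((X_v-1)^2-\eps^2\right).
\]
Suppose that each vertex $v$ joins $K$ independently with probability $p_v$. Then $X_v$ is independent of the event $v\in K$, and it has mean $A_v=\sum_up_ua_{uv}$ and variance $B_v=\sum_up_u(1-p_u)a_{uv}^2$. Therefore,
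\begin{equation}\label{eq:phi}
\mathbb E[\Phi]=\sum_vp_v\left((A_v-1)^2+B_v-\eps^2\right).
\end{equation}
Take $p_v=\ell_v$ for all $v$. By~\eqref{eq:mean}, $(A_v-1)^2\le1/n^2\le w^2\le\eps^2/4$. Using $a_{uv}\le w$, then~\eqref{eq:mean}, and then the definition of $\rho$, we get
\[
\sum_v\ell_vB_v\le w\sum_u\ell_u(1-\ell_u)\sum_v\ell_va_{uv}\le w\sum_u\ell_u(1-\ell_u)\le\rho w^2\mu=\frac{\eps^2\mu}4.
\]
Hence $\mathbb E[\Phi]\le-\eps^2\mu/2$.

We now apply the method of conditional expectations. The expectation is affine in each $p_u$, so we can set the values $p_u$ to $0$ or $1$, one at a time, without increasing it. Changing $p_u$ affects only the terms of $u$ and of its neighbors in~\eqref{eq:phi}. If we store all $A_v$ and $B_v$, the whole process takes linear time. The computation is exact, since all numbers involved, including $\eps^2=4\rho w^2$, are rationals with $O(\log n)$ bits.

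We obtain a set $K$ with $\Phi(K)\le-\eps^2\mu/2$. Since $\Phi(K)\ge-\eps^2|K|$, we have $|K|\ge\mu/2$. Since $\Phi(K)\le0$, the Cauchy--Schwarz inequality gives $\sum_{v\in K}|X_v-1|\le\eps|K|$.

\emph{Cleaning.}
Let $y_{uv}=a_{uv}$ for all edges inside $K$, so that $v\in K$ has load $X_v$. Define the \emph{error} as the sum of $|\text{load}-1|$ over the vertices of $K$ that have not been deleted. It is initially at most $\eps|K|$. We perform two operations, both in linear time.

First, for each vertex whose load exceeds $1$, we lower the weights of its edges until its load is $1$. The error does not increase, because the term of this vertex falls by the total weight removed, and the terms of its neighbors rise by at most that amount. Now $y$ is a fractional matching.

Second, while some vertex has load less than $1/4$, we delete it together with its edges. This removes a term larger than $3/4$ and adds less than $1/4$ to the other terms. So each deletion lowers the error by at least $1/2$.

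Property (a) now holds, and the final error is $\defi(y)$. If $b$ vertices were deleted, then $\defi(y)+b/2\le\eps|K|$. Therefore,
\[
\mu(y)=|K|-b-\defi(y)\ge(1-2\eps)|K|\ge|K|/2\ge\mu/4,
\]
which is (b). Also, $\defi(y)\le\eps|K|\le2\eps\mu(y)$, which is (c).

Finally, (a) implies that $y$ is $16w$-spread. The numerator in the definition of $\rho(y,16w)$ is at most $\defi(y)$, so (c) implies that $\rho(y,16w)\le\sqrt\rho$.
\end{proof}

\subsection{Step 3: Completing the Proof of Lemma~\ref{lem:piece}}

Let $T=\lceil\log L\rceil$, so that $L\le2^T<2L$. For $t=0,\ldots,T-1$, apply Lemma~\ref{lem:round} to $x^t$ with $w_t=16^tw_0$, and call the result $x^{t+1}$. These applications are valid, because
\[
\frac1n\le w_t\le L^4w_0=\frac\lambda{8d}\le\frac\lambda{8\sqrt n}\le\frac1{64}
\]
for large $n$. We output $y=x^T$. Its support lies in the bipartite graph $H$, and the total time is $\tO(m)$.

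Property (i) holds because all weights are at most $w_{T-1}\le\lambda/(8d)$.

For (ii), we have $\rho(x^0,w_0)\le n$, and every round takes a square root. Hence
\[
\rho(x^{T-1},w_{T-1})\le n^{2^{1-T}}\le n^{2/L}=4.
\]
Lemma~\ref{lem:round}(c) then gives $\defi(y)\le8w_{T-1}\,\mu(y)\le\lambda|V(y)|/d$.

For (iii), Lemma~\ref{lem:round}(b) and~\eqref{eq:mass} give $\mu(y)\ge\mu(x^0)/4^T\ge m/(8L^3\Delta)$. Every edge in the support of $y$ has a heavy endpoint, so the loads of the heavy vertices sum to at least $\mu(y)/2$. Thus $V(y)$ contains at least $\mu(y)/2$ heavy vertices. Each of them has degree more than $\Delta/2$ in $C$, so together they are incident to at least $\Delta\mu(y)/8\ge m/(64L^3)$ edges of $C$.

This proves Lemma~\ref{lem:piece}, and with it Theorems~\ref{thm:layer} and~\ref{thm:main}. \qed

\end{document}
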